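\documentclass{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsthm,amssymb,mathtools}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\def\ol{\overline}
\def\ymax{\lambda_{\max}}
\def\ymin{\lambda_{\min}}
\def\V{\mathbb V}
\def\one{\mathbf 1}
\newcommand{\s}[1]{\texttt{#1}}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\Aut}{Aut}

\title{A computer-free classification of the Hoffman colorable graphs with smallest eigenvalue at least $-2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
De Bruyn and Van Veluw classified the connected Hoffman colorable graphs with smallest eigenvalue at least $-2$. They found 245 non-trivial exceptional examples, 29 of them maximal, by computer searches through catalogues of exceptional graphs. We prove their theorem, including both numbers, without a computer and without these catalogues. The color classes of a Hoffman coloring are orthogonal decompositions of a single vector. For an exceptional graph this is one of four vectors of the $E_8$ lattice, up to symmetry, and the graphs belonging to each can be counted by hand.
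\end{abstract}

\section{Introduction}

Let $G$ be a finite simple graph with at least one edge, and let $\ymax$ and $\ymin$ be the extreme eigenvalues of its adjacency matrix $A$. Hoffman's bound states that
\[
\chi(G)\ge 1-\frac{\ymax}{\ymin}.
\]
When equality holds, $G$ is \emph{Hoffman colorable} and its optimal colorings are \emph{Hoffman colorings}. Bipartite graphs and regular complete multipartite graphs are the \emph{trivial} examples. The structure forced by equality is described in \cite{BBH} for regular graphs and in \cite{Abiad,ABV} in general.

Abiad, Bosma and Van Veluw \cite{ABV} determined the Hoffman colorable line graphs. De Bruyn and Van Veluw \cite{DV} extended this to all connected graphs with $\ymin\ge-2$. The difficulty lies with the \emph{exceptional} graphs, those that are not generalized line graphs. Here \cite{DV} uses three catalogues from \cite{CRS}: the 573 exceptional graphs with $\ymin>-2$, the 187 regular ones (due to \cite{BCS}), and the 473 maximal ones. It computes a fourth catalogue, of 39 maximal graphs in $E_7$, and then runs searches for colorable subgraphs, followed by isomorphism tests.

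We replace all of this by one observation. Represent the vertices by vectors with Gram matrix $A-\ymin I$ and weight them by the Perron eigenvector. Then all classes of a Hoffman coloring have the same weighted sum. For an exceptional graph, a short argument shows that this sum is a multiple of a vector $u\in E_8$ of norm $2$, $4$, $6$ or $12$. Isomorphism becomes equivalence under the stabilizer of $u$, and maximality means that no further decomposition of $u$ can be added. Obtaining the number 245 still takes case distinctions, mostly for norm 2, and they are all carried out below. We rely on standard facts about root systems, on the list of cubic graphs of order eight, and on classical theorems of Cameron--Goethals--Seidel--Shult, Smith, Shrikhande and Chang.

Several ingredients come from earlier work. Lemma~\ref{lem:frames} is a vector form of the Decomposition Theorem of \cite{ABV}. From \cite{DV} we take the proof of Theorem~\ref{thm:gl}, and the ideas of using algebraic conjugates and of comparing the Perron vectors of Smith graphs. The families of 7 and 35 graphs in Sections~\ref{sec:4} and~\ref{sec:6} also have structural descriptions there. Regular exceptional graphs are built by adding cocliques in \cite{BCCRS} and by switching line graphs in \cite{BCS,CR}, and our Table~\ref{tab:tight} recovers a diagram computed in \cite[Section~5.1]{DV}. Tight sets are due to Payne \cite{Payne}, and bifid substitutions go back to Hesse and Cayley (see \cite{PSV}). No result of \cite{ABV} or \cite{DV} is assumed.

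Section~\ref{sec:results} states the theorem and Section~\ref{sec:prelim} collects the tools. Section~\ref{sec:gl} treats generalized line graphs, together with all graphs with $\ymin>-2$. Section~\ref{sec:exc} treats exceptional graphs.

\section{The classification of Hoffman colorable graphs}\label{sec:results}

A \emph{chromatic component} of $G$ is a subgraph induced on two or more classes of an optimal coloring; it is \emph{dichromatic} if there are two. A Hoffman colorable exceptional graph is \emph{maximal} if it is not a chromatic component of a larger one.

Let $H$ be a graph on $\{1,\dots,n\}$ and let $a_1,\dots,a_n\ge0$ be integers. Take orthonormal vectors $e_i$ and $e_{i,l}$. The \emph{generalized line graph} $L(H;a_1,\dots,a_n)$ has as vertices the vectors $e_i+e_j$ for $ij\in E(H)$ and the \emph{cocktail party vertices} $e_i\pm e_{i,l}$ for $1\le l\le a_i$. Two vertices are adjacent if their inner product is 1. The graph is \emph{chromatically balanced} if all the numbers $\deg(i)+a_i$ equal one integer $c\ge\chi(L(H))$. Its chromatic number is then $c$, since a $c$-edge-coloring of $H$ leaves $a_i$ colors free at $i$. The \emph{net} is a triangle with a pendant edge at each vertex.

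\begin{thm}[{\cite[Theorem 2.1]{DV}}]\label{thm:main}
Let $G$ be a connected graph with $\ymin\ge-2$ that is neither bipartite nor regular complete multipartite. Then $G$ is Hoffman colorable if and only if it is
\begin{itemize}
\item a chromatically balanced generalized line graph,
\item the line graph of the net, or
\item one of 245 exceptional graphs.
\end{itemize}
Exactly 29 of the 245 graphs are maximal, and each of the 245 is a chromatic component of one of these.
\end{thm}

The proof constructs the exceptional graphs. Table~\ref{tab:main} shows how they are distributed.

\begin{table}[ht]
\centering
\begin{tabular}{|c||c|c|l|c|}
\hline
norm of $u$ & graphs & maximal & names of the maximal graphs in \cite{DV} & section\\
\hline\hline
12 & 3 & 3 & $M_1,M_2,M_3$ & \ref{sec:12}\\
4 & $6+7+10$ & 2 & $M_{10},M_{21}$ & \ref{sec:4}\\
6 & $17+35+10$ & 11 & $M_4,\dots,M_9,\ M_{20},\ M_{22},\dots,M_{25}$ & \ref{sec:6}\\
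2 & $70+87$ & 13 & $M_{11},\dots,M_{19},\ M_{26},\dots,M_{29}$ & \ref{sec:2}\\
\hline\hline
total & 245 & 29 & &\\
\hline
\end{tabular}
\caption{The non-trivially Hoffman colorable exceptional graphs.}\label{tab:main}
\end{table}

\section{Preliminaries}\label{sec:prelim}

The \emph{norm} of a vector $v$ is $(v,v)$. Two vertices are \emph{twins} if they are non-adjacent and have the same neighbors. For graphs, $+$ denotes disjoint union, $\vee$ the join, and a bar the complement.

\subsubsection*{Frames}

Let $\tau>0$ and $\ymin(G)\ge-\tau$. We identify the vertices of $G$ with vectors having Gram matrix $A+\tau I$. Given a vector $u\neq0$, the \emph{weight} of $v$ is $(u,v)$. A \emph{frame for $u$} is a set $C$ of pairwise orthogonal vectors of norm $\tau$ and positive weight such that
\[
\sum_{v\in C}(u,v)\,v=\tau u .
\]

\begin{lem}\label{lem:frames}
\begin{enumerate}
\item A partition of $V(G)$ into $c\ge2$ frames for $u$ is a Hoffman coloring. In this case $\ymin=-\tau$, and the weights form an eigenvector for $\ymax=(c-1)\tau$.
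\item Let $G$ be connected and Hoffman colorable, with $c=\chi(G)$, $\tau=-\ymin$ and Perron vector $x$. Then every class of every Hoffman coloring is a frame for $u=\frac1{c\tau}\sum_vx_vv$, and $v$ has weight $x_v$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) If $x$ is the vector of weights, then $\sum_v x_vv=c\tau u$, so $(A+\tau I)x=c\tau x$. As $x$ is positive, $\ymax=(c-1)\tau$. The union of two frames is linearly dependent, so $\ymin=-\tau$.

(2) Let $w_i$ be the sum of $x_vv$ over the $i$th class. Then $\sum|w_i|^2=\tau|x|^2$ and $|\sum w_i|^2=(\ymax+\tau)|x|^2=c\tau|x|^2$. Hence $\sum_{i<j}|w_i-w_j|^2=0$, and every $w_i$ equals $\tau u$. For $v$ in the $i$th class we have $(w_i,v)=\tau x_v$.
\end{proof}

Applying (1) to two classes, we see that on each connected component of a dichromatic component the weights form a Perron vector with eigenvalue $\tau$. In particular every vertex has a neighbor in every other class. So $G$ is connected as soon as one dichromatic component is.

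\subsubsection*{Root lattices}

The roots of $D_n$ are the vectors $\pm e_i\pm e_j$. The roots of the lattice $E_8$ are those of $D_8$ and the vectors $\frac12(\pm1,\dots,\pm1)$ with an even number of minus signs.

\begin{thm}[\cite{CGSS}; see {\cite[Chapter 3]{BCN}}]\label{thm:CGSS}
Let $G$ be connected with $\ymin\ge-2$, and take $\tau=2$. Then $G$ is a generalized line graph if and only if its vertices can be taken to be roots of some $D_n$. Otherwise they generate a lattice $E_6$, $E_7$ or $E_8$.
\end{thm}

We use the following standard facts (see \cite{BCN,CS}). The Weyl group $W(E_8)$ is transitive on the lattice vectors of each of the norms $2$, $4$, $6$, with stabilizers $W(E_7)$, $W(D_7)$, $W(E_6)\times W(A_1)$. For $n=6,7,8$, it is transitive on the isometric embeddings $E_n\to E_8$, and every vector of integral norm in the dual lattice $E_n^*$ lies in $E_n$.

\subsubsection*{Smith graphs}

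By Smith's theorem \cite[Theorem 3.1.3]{BH}, the connected graphs with largest eigenvalue 2 are the cycles and the extended Dynkin diagrams $\tilde D_n$ ($n\ge4$), $\tilde E_6$, $\tilde E_7$, $\tilde E_8$.

\begin{lem}\label{lem:pairs}
Let two disjoint frames for $u$ consist of roots of $E_8$ with non-negative inner products. Then the graph they induce, with its weights up to scaling, appears in Table~\ref{tab:pairs}. In particular it has at most ten vertices.
\end{lem}
\begin{proof}
Each connected component is a bipartite Smith graph. A component of order $m$ spans a space of dimension $m-1\ge3$. Different components are orthogonal, so these dimensions add up to at most 8. This leaves the graphs in the table and $C_4+C_6$. The latter would generate a sublattice $A_3\oplus A_5$ of finite index in $E_8$, but its determinant 24 is not a square.
\end{proof}

\begin{table}[ht]
\centering
\begin{tabular}{|c|c||c|c||c|c|}
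\hline
$C_4$ & $11\mid11$ & $\tilde D_7$ & $2211\mid2211$ & $2C_4$ & $a,a,b,b\mid a,a,b,b$\\
$C_6$ & $111\mid111$ & $\tilde D_8$ & $222\mid221111$ & $C_4+\tilde D_4$ & $a,a,2b\mid a,a,b,b,b,b$\\
$C_8$ & $1111\mid1111$ & $\tilde E_6$ & $222\mid3111$ & $C_4+\tilde D_5$ & $a,a,2b,b,b\mid a,a,2b,b,b$\\
$\tilde D_4$ & $2\mid1111$ & $\tilde E_7$ & $422\mid33211$ & $2\tilde D_4$ & $2a,2b\mid a,a,a,a,b,b,b,b$\\
$\tilde D_5$ & $211\mid211$ & $\tilde E_8$ & $6422\mid54331$ & $2\tilde D_4$ & $2a,b,b,b,b\mid 2b,a,a,a,a$\\
$\tilde D_6$ & $22\mid21111$ & & & &\\
\hline
\end{tabular}
\caption{The possible pairs of frames and their weights.}\label{tab:pairs}
\end{table}

\subsubsection*{The 24-cell}

The counts for norms 6 and 2 both use the following set. Index the coordinates of $\mathbb R^4$ by the Klein four-group $\V=\{0,\alpha,\beta,\gamma\}$, and write vectors $\frac12(\pm1,\pm1,\pm1,\pm1)$ as strings of signs. The \emph{24-cell} $O$ consists of the following vectors and their negatives, divided into three \emph{parts}.
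\[
\begin{array}{c|cccc}
 &0&\alpha&\beta&\gamma\\ \hline
O_1&e_0&e_\alpha&e_\beta&e_\gamma\\
O_2&\s{++++}&\s{++--}&\s{+-+-}&\s{+--+}\\
O_3&\s{-+++}&\s{+-++}&\s{++-+}&\s{+++-}
\end{array}
\]
An \emph{axis} is a pair $\{q,-q\}\subset O$, so the axes of each part are labeled by $\V$. A \emph{triangle} is a set of three vectors of $O$ with sum zero; it meets every part. Axes $(a,b,c)$ from the three parts contain a triangle if and only if $a+b+c=0$. They then consist of two opposite triangles, and we call them a \emph{hexagon}.

The symmetry group $\Gamma=W(F_4)$ of $O$ has order 1152. It acts on the axes with kernel $\pm1$, and so induces all 576 permutations that preserve the parts and hexagons. These are generated by the translations $(a,b,c)$ with $a+b+c=0$, by $GL(\V)$ acting on all labels at once, and by the permutations of the parts.

A \emph{core} is a subset $K\subset O$ with sum zero that contains no axis. Its \emph{type} lists the numbers $n_t=|K\cap O_t|$ in decreasing order. The sum $s_t$ of $K\cap O_t$ has norm $n_t$ and determines $K\cap O_t$.

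\begin{lem}\label{lem:cores}
Up to $\Gamma$, the cores are the empty set, one core of type $440$ (with $s_1=-s_2\in2O_3$), one of type $444$, and the following.
\[
\begin{array}{c|l|l|l}
111&e_0&\s{----}&\s{-+++}\\
220&e_0,e_\alpha&\s{----},\ \s{--++}&\\
222&e_0,e_\alpha&\s{----},\ \s{-+-+}&\s{+-++},\ \s{--+-}\\
311&e_\alpha,e_\beta,e_\gamma&\s{----}&\s{+---}\\
331&e_\alpha,e_\beta,e_\gamma&\s{----},\ \s{+-+-},\ \s{+--+}&\s{-+--}\\
333&e_\alpha,e_\beta,e_\gamma&\s{++--},\ \s{+-+-},\ \s{+--+}&\s{-+--},\ \s{--+-},\ \s{---+}\\
333&e_\alpha,e_\beta,e_\gamma&\s{----},\ \s{--++},\ \s{+-+-}&\s{+---},\ \s{-+--},\ \s{++-+}\\
422&e_0,e_\alpha,e_\beta,e_\gamma&\s{----},\ \s{--++}&\s{+---},\ \s{-+--}
\end{array}
\]
Cores of types $111$, $220$ and $311$ are determined up to sign by the axes they meet. Any two cores of type $222$ are equivalent under an element preserving each part.
\end{lem}
\begin{proof}
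Since $s_2+s_3$ is integral, $n_2\equiv n_3\pmod 2$, and by symmetry all $n_t$ have the same parity. Assume $n_1\ge n_2\ge n_3$. If $n_t=4$, then $s_t/2\in O\setminus O_t$. So if $n_2=4$, the non-zero vectors $s_t/2$ form an axis or a triangle, which gives the types 440 and 444.

Otherwise use a signed permutation of the coordinates to make $s_1$ a $(0,1)$-vector. For $n_3=1,2,3$, the vector $s_3$ is, up to signs and order, $(\frac12,\frac12,\frac12,\frac12)$, $(1,1,0,0)$, $(\frac32,\frac12,\frac12,\frac12)$. It satisfies $2(s_1,s_3)=n_2-n_1-n_3$. Up to permutations and even sign changes fixing $s_1$, this determines $s_3$, except that for type 333 the entry $\pm\frac32$ may lie outside or inside the support of $s_1$. Finally $s_2=-s_1-s_3$. Permutations and even sign changes preserve each part, which gives the statement on type 222. The statement on axes is read off from the list.
\end{proof}

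\section{Hoffman colorability of generalized line graphs}\label{sec:gl}

\begin{thm}\label{thm:gl}
A connected generalized line graph with at least one edge is Hoffman colorable with $\ymin=-2$ if and only if it is chromatically balanced. Its Perron vector $x$ is then $1$ on the cocktail party vertices and $2$ on the others.
\end{thm}
\begin{proof}
We follow \cite{DV}. Put $c=\chi(G)$ and $c_i=\deg(i)+a_i$. This is the size of a clique, so $c_i\le c$. For the stated vector $x$, the entry of $(A+2I)x$ is $2c_i+2c_j$ at $e_i+e_j$ and $2c_i$ at $e_i\pm e_{i,l}$. Thus $Ax\le(2c-2)x$, with equality exactly when $G$ is balanced. By the Perron--Frobenius theorem, $G$ is balanced if and only if $\ymax=2c-2$. Now use $c\ge1-\ymax/\ymin\ge1+\ymax/2$.
\end{proof}

The case $\ymin>-2$ needs no distinction between generalized line graphs and exceptional graphs.

\begin{thm}\label{thm:>-2}
The line graph of the net is the only connected non-trivially Hoffman colorable graph with $\ymin>-2$.
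\end{thm}
\begin{proof}
Let $G$ be such a graph, with $c=\chi(G)\ge3$ and $\tau=-\ymin<2$. For each algebraic conjugate $\tau'$ of $\tau$, both $-\tau'$ and $(c-1)\tau'$ are eigenvalues. Hence
\begin{equation}\label{eq:conj}
-1<-\tau/(c-1)\le\tau'\le\tau<2 .
\end{equation}
All conjugates of the algebraic integer $\theta=\tau^2-\tau-1$ therefore lie in $[-\frac54,1)$. If $\theta\ne0$, then all conjugates of $\theta^2-1$ lie in $(-1,1)$. Their product is an integer, so $\theta=-1$. Then $\tau=1$ and $G$ is complete, which is excluded. Thus $\tau$ is the golden ratio $\varphi$, and \eqref{eq:conj} with $\tau'=-1/\varphi$ gives $c=3$.

The graphs $K_{1,3}$, $C_4$ and $P_5$ have largest eigenvalue above $\varphi$. So every connected component of a dichromatic component is a path $b\,a\,a'\,b'$, with weights proportional to $1,\varphi,\varphi,1$. The vector $b-b'-\varphi(a-a')$ has norm zero. As $\varphi$ is irrational, a vertex of the third color is adjacent to both or neither of $a,a'$.

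Take a vertex $a_1$ of largest weight, say of color 1. For $j=2,3$ it has two neighbors $a_j,b_j$ of color $j$, where $a_j$ again has largest weight. By the last paragraph $a_2\sim a_3,b_3$ and $a_3\sim b_2$, and the second neighbor $b_1$ of $a_2$ of color 1 is adjacent to $a_3$. The three paths $b_ja_ia_jb_i$ are connected components of the dichromatic components, so these six vertices are all of $G$. They form the line graph of the net. Conversely, that graph has $\chi=3$, $\ymax=2\varphi$ and $\ymin=-\varphi$.
\end{proof}

\section{Hoffman colorability of exceptional graphs}\label{sec:exc}

A \emph{configuration for $u$} is a set of roots of $E_8$ with non-negative inner products that is a disjoint union of at least three frames for $u$. We regard it as a graph, which is Hoffman colorable by Lemma~\ref{lem:frames}. By that lemma and Theorems~\ref{thm:CGSS} and~\ref{thm:>-2}, the non-trivially Hoffman colorable exceptional graphs are exactly the exceptional configurations. The next lemma takes the place of all recognition and isomorphism tests.

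\begin{lem}\label{lem:tests}
Let $G$ be a connected configuration for $u$.
\begin{enumerate}
\item If $G$ has twins, then it is a generalized line graph.
\item Let $G$ be a generalized line graph. If $G$ is irregular, its weights take two values in the ratio $1:2$, and every vertex of the smaller weight has a twin. If $G$ is regular with classes of size $m>2$, it is the line graph of a regular graph of order $2m$.
\item Let $G$ be exceptional. Every isomorphism onto a configuration for $u'$ extends to an element of $W(E_8)$ that maps $u$ to a positive multiple of $u'$. Moreover, $G$ is maximal if and only if no frame for $u$ can be added to it.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The difference of two twins has norm 4, so we may take it to be $2e_1$. Its inner product with every vertex is even, so all vertices lie in $D_8$.

(2) This follows from Theorem~\ref{thm:gl}. In the regular case there are no cocktail party vertices, and the classes are perfect matchings.

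(3) An isomorphism extends to an isometry of the generated lattices, and hence to an element of $W(E_8)$. The Perron vector determines the direction of $u$. If $G$ is a chromatic component of a larger exceptional configuration, we can therefore move the latter so that it arises from $G$ by adding frames for $u$. Conversely, adding a frame gives a connected graph containing $G$, which is again exceptional.
\end{proof}

\begin{thm}\label{thm:four}
For an exceptional configuration $G$, the vector $u$ can be scaled to a vector of $E_8$ of norm $2$, $4$, $6$ or $12$. For norm $6$ some Hoffman coloring has a class with weights $222$, and for norm $12$ a class with weights $422$.
\end{thm}
\begin{proof}
Among all Hoffman colorings choose one with a class $C$ as small as possible. We compare $C$ with the other classes, of which there are at least two, using Table~\ref{tab:pairs}. Note that $|C|\le5$ and that $G$ has no twins.

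If $|C|=1$, we can take $u$ to be a root. If $|C|=2$, the other classes do not all have size 8, so $C$ has weights $22$ after scaling. If $|C|=3$, the other classes do not all have size 6, so $C$ has weights $222$ or $422$. In these cases $u=\frac12\sum_{v\in C}(u,v)v$ lies in $E_8$ and has norm $4$, $6$ or $12$.

Let $|C|=4$. If its weights were $6422$, all other classes would have weights $54331$, but two such classes cannot occur together. So its weights are $a,a,b,b$, and it forms $C_8$, $\tilde D_7$ or $2C_4$ with each other class. If $a>b$, its two vertices of weight $b$ are twins. So $a=b$, and we may take all weights in $G$ to be 1.

Let $|C|=5$. Then $2\tilde D_4$ does not occur, since exchanging the colors on one of its components would give a class of size 2. So any two classes form $C_4+\tilde D_5$, and all classes have the same weights $a,a,2b,b,b$. Here $2b$ is the only value of odd multiplicity. If $a\ne b$, the two vertices of weight $b$ in $C$ are twins. So we may take the weights to be $21111$.

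In the last two cases $u$ has norm 2 or 4 and lies in the dual of the lattice generated by $G$, hence in that lattice.
\end{proof}

Vectors of these four norms are primitive in $E_8$. By Lemma~\ref{lem:tests}(3), the norm of $u$ is thus an invariant of $G$, which we call its \emph{norm}. For each norm we must count the exceptional configurations up to the stabilizer of $u$.

\subsection{Graphs of norm 12}\label{sec:12}

\begin{thm}\label{thm:12}
There are exactly three exceptional graphs of norm $12$, and all are maximal.
\end{thm}
\begin{proof}
Call a class \emph{short} if its weights are $422$ and \emph{long} if they are $33211$. A short class exists, and it forms $\tilde D_5$, $C_4+\tilde D_4$ or $\tilde E_7$ with each other class. Its two vertices of weight 2 are not twins, so $\tilde E_7$ occurs and there is a long class. By Table~\ref{tab:pairs}, every class is then short or long. Two short classes form $\tilde D_5$. Two long classes form $C_4+\tilde D_5$, with $C_4$ on the vertices of weight 3.

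For a short class $\{z,p,q\}$ with $z$ of weight 4, put $\delta=z-p-q$. For a long class with vertices $y,p,q$ of weights $2,1,1$, put $\delta=p+q-y$. These vectors have norm 6 and mutual inner products $-3$. The norm of their sum is non-negative, so there are exactly three classes. In particular $G$ is maximal.

The only freedom left is that each short class matches the two vertices of weight 3 in a long class with the two of weight 1, through common neighbors. With one short class this gives one graph. With two short classes it gives two, according as the matchings agree or not.

It remains to check that the form $A+2I$ is positive semidefinite for these three graphs. Exchanging the vertices of equal weight within every class is an automorphism. On its $(-1)$-eigenspace, the differences of the exchanged vertices have Gram matrix $2\left(\begin{smallmatrix}2I&M\\M^{\top}&2I\end{smallmatrix}\right)$. Here $M$ has just four entries, all $\pm1$, so the matrix is positive semidefinite. The $(+1)$-eigenspace is spanned by the three vectors $\delta$, the halved weighted class sums $u_i$, and the sums $w_j$ of the two vertices of weight 3 in a long class. The form is positive semidefinite on the $\delta$'s, which are orthogonal to the rest. Finally $(u_i,u_j)=12$, $(u_i,w_j)=6$ and $(w_i,w_j)=4$ for all $i,j$, and $12\cdot4\ge6^2$. So the three graphs have $\ymin\ge-2$ and their classes are frames. They are exceptional by Theorem~\ref{thm:gl}, as they have four different weights.
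\end{proof}

\subsection{Graphs of norm 4}\label{sec:4}

\begin{thm}\label{thm:4}
There are exactly 23 exceptional graphs of norm $4$, and two are maximal.
\end{thm}
\begin{proof}
Number the coordinates $0,\dots,7$ and let $u=2e_0$. The roots of weight 2 form seven frames $P_j=\{e_0\pm e_j\}$. Recording the positions of the minus signs identifies the roots of weight 1 with the even binary words of length 7. The stabilizer of $u$ acts by permuting positions and adding even words. Two words of a configuration have distance 2 (adjacent) or 4 (non-adjacent). A word is adjacent to $e_0-e_j$ if its $j$th digit is 1, and to $e_0+e_j$ otherwise.

Every other frame consists of eight words, or of four words and a root of weight 2. Let $J$ be the set of $j$ for which $P_j$ is a class. Some class is not a $P_j$, as otherwise there are twins. By Lemma~\ref{lem:tests} we must count the configurations in which no two words are twins. We recolor any dichromatic component $2\tilde D_4$ to have classes of sizes 2 and 8. This leaves three cases, in which the words form a coclique of size 8, a coclique of size 4, or no coclique.

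\emph{A class of size 8.} All other classes are then $P_j$'s. Translate one word to zero. The zero sets of the other seven are triples meeting pairwise in one point, so they are the lines of a Fano plane. The graph is determined by the subset $J$ of this plane, up to collineations. There are twins exactly when $J$ lies in a line. The other subsets form $1,2,1,1,1$ orbits for $|J|=3,4,5,6,7$. This gives 6 graphs, of which only the last is maximal.

\emph{Exactly one class of size 5.} We may take it to be $e_0-e_1$ with the words
\begin{equation}\label{eq:words1}
000\,0000,\quad000\,1111,\quad011\,1100,\quad011\,0011 .
\end{equation}
Its stabilizer induces all permutations of $2,\dots,7$ that preserve the pairing $23|45|67$. There are twins exactly when $J$ lies in one pair. So the graphs correspond to the multisets of three numbers from $\{0,1,2\}$ with at most one zero. There are 7. None is maximal, because \eqref{eq:words1} extends to a frame of eight words, and the four new words form a frame with $e_0+e_1$.

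\emph{Two classes of size 5 forming $C_4+\tilde D_5$.} Translate a word of the $C_4$ to zero. We may assume that the first class is as above and that the second contains $e_0-e_2$. Up to exchanging positions 6 and 7, the distances prescribed by $C_4+\tilde D_5$ force its words to be
\begin{equation}\label{eq:words2}
000\,1010,\quad000\,0101,\quad101\,1001,\quad101\,0110 .
\end{equation}
The suffixes in \eqref{eq:words1} and \eqref{eq:words2} are all the even words of length 4, and complementary suffixes have the same prefix. A further word within distance 4 of all eight therefore has an odd suffix. Its prefix is then within distance 1 of $000$, $011$ and $101$, so it is $001$. Four such words cannot have mutual distance 4. Hence all other classes are $P_j$'s, with $J\subseteq\{3,\dots,7\}$.

There are twins exactly when $J\subseteq\{3\}$. A symmetry of the ten vertices preserves $\{1,2\}$ and the $C_4$, so it fixes position 3 and the pairing $46|57$. The symmetries $(12)(46)$ and $(45)(67)$ induce the whole dihedral group of this pairing, which has five orbits on non-empty subsets of $\{4,5,6,7\}$. This gives $2\cdot5=10$ graphs, of which only the one with $J=\{3,\dots,7\}$ is maximal.
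\end{proof}

\subsection{Graphs of norm 6}\label{sec:6}

\begin{thm}\label{thm:6}
There are exactly 62 exceptional graphs of norm $6$, and eleven are maximal.
\end{thm}

Let $u=e_1+\dots+e_6$. There are two roots $z,z'$ of weight 3, with $z+z'=u$. The 27 roots of weight 2, called \emph{points}, are
\[
c_{ij}=e_i+e_j,\qquad a_i=\tfrac12(u+e_7-e_8)-e_i,\qquad b_i=\tfrac12(u-e_7+e_8)-e_i\qquad(i,j\le6).
\]
Each point $p$ has $(z,p)=(z',p)=1$, and the roots of weight 1 are the vectors $z-p$ and $z'-p$. The frames with weights $222$, called \emph{lines}, are $\{c_{ij},c_{kl},c_{mn}\}$ and $\{a_i,b_j,c_{ij}\}$, with distinct indices. This is the generalized quadrangle of order $(2,4)$: it has 45 lines, five through each point, and collinear means orthogonal.

The factor $W(A_1)$ of the stabilizer exchanges $z,z'$ and fixes all points. The factor $W(E_6)$, of order 51840, is transitive on points, on lines and on triples of pairwise non-collinear points. The stabilizer of a point acts on the five pairs of points collinear with it as the group $W(D_5)$ of even signed permutations.

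\subsubsection{Unions of disjoint lines}

A set $Y$ of $3k$ points is \emph{$k$-tight} if its sum is $ku$. Unions of $k$ disjoint lines are examples, and the complement $Y^c$ of a tight set is tight. Let $n(Y)$ be the number of lines in $Y$. A point of $Y$ has inner product $2k$ with the sum, so it is collinear with $k+1$ other points of $Y$. Inclusion--exclusion gives
\begin{equation}\label{eq:lines}
n(Y)+n(Y^c)=45-15k+\tfrac32k(k+1).
\end{equation}
For $k\le4$ the \emph{label} of $Y$ is $n(Y)$, except that we write $4'$ if $k=n(Y)=4$ and the four lines are not disjoint.

Fix a line $\ell$, say $\{c_{12},c_{34},c_{56}\}$, and put $d_i=e_{2i-1}-e_{2i}$. Projection onto $\ell^\perp$ maps the other 24 points to the vectors $\frac12(\pm d_i\pm d_j)$, which form a 24-cell $O$. Its parts are the sets of points collinear with the three points of $\ell$. Its axes correspond to the lines meeting $\ell$, and its triangles to the lines missing $\ell$. The stabilizer of $\ell$ has order $51840/45=1152$ and acts as $\Gamma$.

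A set $X\subseteq O$ is $j$-tight exactly when it has sum zero in $O$ and $j$ elements in each part. So it consists of a core and $(j-n_t)/2$ further axes in each $O_t$. Moreover
\begin{equation}\label{eq:up}
n(X\cup\ell)=n(X)+1+(\text{number of axes in }X).
\end{equation}
We write $X'=O\setminus X=(X\cup\ell)^c$.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|l|l|}
\hline
$j$ & core & further axes & labels of $X\to X\cup\ell$\\
\hline\hline
2 & 000 & a hexagon; not a hexagon & $2\to6$;\ \ $0\to4$\\
 & 220 & $0$; $\beta$ & $2\to4$;\ \ $0\to2$\\
 & 222 & none & $2\to3$\\
\hline
3 & 111 & one; two; three different elements of $\V$ & $4\to8$;\ \ $2\to6$;\ \ $3\to7$\\
 & 311 & one; two different elements of $\V$ & $2\to5$;\ \ $3\to6$\\
 & 331 & $0$; $\beta$ & $2\to4'$;\ \ $4\to6$\\
 & 333 & none (two cores) & $6\to7$;\ \ $3\to4$\\
\hline\hline
 & & & labels of $(X,X')$\\
\hline
4 & 000 & cosets of one subgroup (two orbits) & $(8,0)$; $(0,8)$\\
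 & 000 & cosets of two; three different subgroups & $(4',4')$; $(4,4)$\\
 & 220 & $\beta$, $\beta$ and $\{0,\alpha\}$; $\{\beta,\gamma\}$; $\{0,\beta\}$; $\{\alpha,\beta\}$ & $(6,4)$; $(4,6)$; $(6,4')$; $(4',6)$\\
 & 222 & $3$; $2$; $1$; $0$ of them in $(\gamma,\gamma,0)$ & $(7,4)$; $(6,5)$; $(5,6)$; $(4,7)$\\
 & 422 & any & $(6,6)$\\
 & 440 & without; with the axis of $s_1/2$ & $(8,4')$; $(4',8)$\\
 & 444 & none & $(7,7)$\\
\hline
\end{tabular}
\caption{The orbits of pairs $(X,\ell)$, with $X$ a $j$-tight set missing the line $\ell$. Semicolons separate orbits.}\label{tab:tight}
\end{table}

\begin{lem}\label{lem:tight}
Table~\ref{tab:tight} lists the orbits of pairs $(X,\ell)$ for $j=2,3,4$. For each $k\le4$, a $k$-tight set is determined up to $W(E_6)$ by its label.
\end{lem}
\begin{proof}
Take the cores of Lemma~\ref{lem:cores} and choose the further axes up to the stabilizer of the core. For types 000, 111, 220 and 311 we may use any of the 576 permutations that preserves the axes met by the core. For type 222 the stabilizer permutes the parts arbitrarily and preserves the hexagon $(\gamma,\gamma,0)$, which is orthogonal to all $s_t$. For types 331, 422 and 440, permutations of the coordinates suffice. This gives the third column. The labels are found by counting triangles with the rule $a+b+c=0$ and applying \eqref{eq:up}. For types 422 and 444 no counting is needed: $X$ and $X'$ are equivalent, and \eqref{eq:lines} and \eqref{eq:up} give the label.

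A 1-tight set is a line, and there is one orbit of pairs with $j=1$. So a $k$-tight set containing a line is determined by its label, unless that label occurs more than once to the right of an arrow. This happens three times. The entries concerned differ in the number of lines of $X\cup\ell$ that meet $\ell$, and each time one set accounts for all of them.
\begin{itemize}
\item For $k=3$ and label 4, the set from $0\to4$ has lines meeting three others and one other.
\item For $k=4$ and label 7, take the set from $3\to7$. There $\ell$ meets three lines and the core triangle meets none.
\item For $k=4$ and label 6, take the set from $2\to6$. There $\ell$ meets three lines, and these meet one, two and two lines.
\end{itemize}
If $Y$ contains no line, then $Y^c$ does by \eqref{eq:lines}, so $Y$ occurs as a set $X$. The table has no such entry for $k=3$ and one for $k=4$. For $k=2$, the set $Y$ induces a 2-regular graph without a coclique of size 3, hence $2K_3$. We may take one component to be $\{a_1,a_2,a_3\}$, and the other is then $\{b_4,b_5,b_6\}$.
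\end{proof}

\begin{lem}\label{lem:spreads}
There are 21 orbits of unions $Y$ of at least three disjoint lines, and 35 orbits of pairs $(X,\ell)$ in which $X$ is a union of at least two disjoint lines missing $\ell$. The complement of $Y$ contains no line in three cases, and that of $X\cup\ell$ in four.
\end{lem}
\begin{proof}
The unions of $j+1$ disjoint lines are the sets $X\cup\ell$ with $X$ a union of $j$. So we read Table~\ref{tab:tight} for increasing $j$, starting from the label 2. We name a set of more than 12 points by the label of its complement. For $j\ge5$ we use the entry of $(X',\ell)$, since $X=(X'\cup\ell)^c$ and $X\cup\ell=(X')^c$.
\[
\begin{array}{c|c|c|c|c|c|c|c}
j&2&3&4&5&6&7&8\\ \hline
\text{pairs }(X,\ell)&3&6&11&8&5&1&1\\
\text{labels of }X\cup\ell&3,4,6&4,6,7,8&0,4,4',5,6,7&2,3,4,6&0,2&1&0
\end{array}
\]
This gives 35 pairs and 21 sets. The label 0 occurs for $j=4,6,8$, where it comes from one, two and one pairs.
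\end{proof}

\subsubsection{The three families}

\begin{proof}[Proof of Theorem~\ref{thm:6}]
Some class is a line. By Table~\ref{tab:pairs}, a class that is not a line has weights $3111$ or $221111$, and there is at most one such class. All these configurations are connected, since two lines form $C_6$.

\emph{Only lines.} There are 21 orbits by Lemma~\ref{lem:spreads}. By Lemma~\ref{lem:tests}(2), the non-exceptional ones are line graphs of regular graphs of order 6 and valency at least 3. These are $K_{3,3}$, the prism, $K_{2,2,2}$ and $K_6$. All four line graphs occur, on points $c_{ij}$. They contain 6, 4, 8 and 15 lines, so each occurs in only one orbit. This leaves 17 graphs.

The three sets to which no line can be added are $L(K_6)$, the complement of $2K_3$, and the set of all points. We shall see that any other frame requires a line in $Y^c$, or six points of $Y^c$ forming three pairs on concurrent lines. Each of six such points is collinear with only one of the others, so they do not induce $2K_3$. Hence exactly two of the 17 graphs are maximal.

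\emph{A class with weights $3111$.} We may assume that it contains $z$. It is then $\{z\}\cup\{z'-p:p\in\ell\}$ for a line $\ell$. For points $p,q$ we have $(z'-p,q)=1-(p,q)$, which is negative only if $p=q$. So the configurations correspond to the pairs $(X,\ell)$ of Lemma~\ref{lem:spreads}. They have three different weights and are thus exceptional. This gives 35 graphs, four of them maximal.

\emph{A class with weights $221111$.} Its two points lie on a line with third point $t$, and its other four roots have sum $2t$. Taking inner products with $z-z'$ and with $t$ shows that they are $z-p$, $z-p'$, $z'-q$, $z'-q'$, where $p,p',q,q'$ are collinear with $t$. By orthogonality, $\{t,p,p'\}$ and $\{t,q,q'\}$ are two further lines. So we may take $t=c_{56}$ and the class
\[
\{c_{13},\ c_{24},\ z-a_5,\ z-b_6,\ z'-a_6,\ z'-b_5\}.
\]
The other classes are lines avoiding the six points named here. Let $ij$ run over the edges of the 4-cycle $1234$, with opposite edge $kl$. The available lines are the \emph{black} lines $\{c_{ij},a_i,b_j\}$, the \emph{white} lines $\{c_{ij},c_{k5},c_{l6}\}$, and the two lines $\{c_{ij},c_{kl},t\}$. The black points $a_i,b_i$ separate the four roots of weight 1 into two pairs, and the white points $c_{i5},c_{i6}$ do so in another way. So the graph is exceptional exactly when both shades are used.

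Each edge carries two lines of each shade, one for each direction around the 4-cycle. Lines of one shade on adjacent edges are disjoint exactly when their directions agree. The symmetries $a_i\leftrightarrow b_i$ and $5\leftrightarrow6$, each combined with $z\leftrightarrow z'$, reverse all directions in one shade. The element of $W(D_5)$ that exchanges $a_5\leftrightarrow b_6$ and $c_{13}\leftrightarrow c_{24}$ exchanges the shades. Listing the use of the four edges in cyclic order, we are left with
\[
\s{BW--},\quad\s{B-W-},\quad\s{BBW-},\quad\s{BWB-},\quad\s{BtWt},\quad\s{BBBW},\quad\s{BBWW},\quad\s{BWBW}.
\]
Directions matter only for \s{BWB-} and \s{BWBW}. The first gives two graphs, containing three and four black lines. In the second all six $c_{ij}$ with $i,j\le4$ are present, and the points of each shade divide $\{1,2,3,4\}$ into two pairs, namely those $ij$ for which $c_{ij}$ is on no line of that shade in $G$. Up to permuting $1,\dots,4$ this gives two graphs, according as the two divisions agree or not.

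Different patterns give different graphs. They are distinguished by the presence of $t$, the numbers of points of the two shades, whether two absent $c_{ij}$ ($i,j\le4$) are collinear, and whether two collinear $c_{ij}$ lie on lines of $G$ of the same shade. So there are 10 graphs. Of the four black and white lines on an unused edge, at most two meet lines already chosen. Hence the maximal graphs are the five that use every edge.
\end{proof}

\subsection{Graphs of norm 2}\label{sec:2}

\begin{thm}\label{thm:2}
There are exactly 157 exceptional graphs of norm $2$, namely 87 cones and 70 regular graphs. Thirteen are maximal.
\end{thm}

Index the coordinates by $\mathbb Z_8$ and let $u=\frac12\one$. One frame is $\{u\}$. All others consist of four roots of weight 1. These roots are $\frac12u\pm v_{ij}$, where $v_{ij}=e_i+e_j-\frac14\one$, and two of them have negative inner product only if they belong to the same pair $ij$. So the vertices of weight 1 form a \emph{signed graph} on $\mathbb Z_8$, that is, a simple graph $T$ with a sign on each edge. The graph they induce is $L(T)$, Seidel switched with respect to the negative edges. The vertex $u$, if present, is adjacent to all of them.

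Call a signing \emph{null} if the vectors $\pm v_{ij}$ have sum zero, or equivalently if all vertices have the same signed degree. The frames are the null signed graphs with four edges. These are the perfect matchings of constant sign and the 4-cycles with alternating signs. Call a signing \emph{decomposable} if it is a disjoint union of frames.

The stabilizer $W=W(E_7)$ of $u$ has order $2\cdot36\cdot8!$. It contains $S_8$ and the reversal $-1$ of all signs. Its reflections are the 28 transpositions and the 35 \emph{bifid substitutions} $b_P$, one for each \emph{split} of $\mathbb Z_8$ into halves $P,P^c$ of size 4. The reflection $b_P$ has root $\frac12(\one_P-\one_{P^c})$. It fixes the edges between the halves, and replaces an edge inside a half by the complementary edge of that half, with the opposite sign. The identity and the $b_P$ represent the 36 cosets of $\pm S_8$.

Let $g(T)$ be the order of the stabilizer of the unsigned graph $T$ in $W/{\pm1}$. Then $g(T)=g(\ol T)$, and
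\begin{equation}\label{eq:g}
g(T)=|\Aut T|\cdot\bigl(1+\#\{b_P: b_PT\cong T\}\bigr).
\end{equation}
Let $N(T)$ be the number of orbits of decomposable signings of $T$ under its stabilizer in $W$. Our task is to establish Table~\ref{tab:T}. There $C_8$ is the cycle $01\dots7$, and $Q_3$ is the cube. The graph $R_4$ consists of a triangle $t_1t_2t_3$ and the edges $t_im_i$, $pm_i$, $qm_i$ for $i=1,2,3$. The graph $U_3$ consists of an isolated vertex $z$, a path $p'qpq'$, and a triangle $a_1a_2a_3$ joined completely to $p'$ and $q'$.

\begin{table}[ht]
\centering
\begin{tabular}{|c|l||c|c|c||c|c|}
\hline
edges & $T$ & $|\Aut T|$ & regular splits & $g(T)$ & $N(T)$ & $N(\ol T)$\\
\hline\hline
0 & $8K_1$ & $8!$ & 35 & $36\cdot8!$ & & 4\\
\hline
4 & $4K_2$ & 384 & 11 & 4608 & & 9\\
\hline
8 & $2C_4$ & 128 & 11 & 1536 & & 6\\
 & $C_8$ & 16 & 3 & 64 & & 15\\
 & $C_3+C_5$ & 60 & 0 & 60 & & 9\\
\hline
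12 & $2K_4$ & 1152 & 19 & 23040 & 1 & 2\\
 & $Q_3$ & 48 & 7 & 384 & 2 & 4\\
 & $R_1=C_8\cup\{04,15,26,37\}$ & 16 & 3 & 64 & 2 & 3\\
 & $R_2=C_8\cup\{02,13,46,57\}$ & 16 & 5 & 96 & 1 & 3\\
 & $R_3=C_8\cup\{04,26,17,35\}$ & 4 & 1 & 8 & 2 & 9\\
 & $R_4$ & 12 & 0 & 12 & 2 & 4\\
 & $U_1=C_8\cup\{02,24,46,60\}$ & 8 & & 96 & 1 & 2\\
 & $U_2=\ol{K_1+(K_2\vee C_5)}$ & 20 & & 20 & 0 & 4\\
 & $U_3$ & 12 & & 36 & 0 & 2\\
\hline\hline
 & total & & & & 11 & 76\\
\hline
\end{tabular}
\caption{The 87 orbits of decomposable signed graphs with at least 12 edges.}\label{tab:T}
\end{table}

\subsubsection{The underlying graphs}

We again use the 24-cell. Let $\Pi=\{04,15,26,37\}$ and $d_i=e_i-e_{i+4}$. Let $f_1,f_2,f_3$ be the orthogonal vectors $\frac14(\one_P-\one_{P^c})$ for $P=0145,\,0347,\,0246$. The signed edges of $\Pi$ are the vectors $\pm f_1\pm f_2\pm f_3$. For the other edges, $v_{ij}=\frac12(d_i+d_j)\pm f_t$ for some $t$. So the other signed edges are the vectors $q\pm f_t$ with $q\in O_t$, for a 24-cell $O$. An axis corresponds to an edge together with its translate by 4, and we may label the axes as follows.
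\[
\begin{array}{c|cccc}
 &0&\alpha&\beta&\gamma\\ \hline
O_1&01&23&27&05\\
O_2&12&03&34&16\\
O_3&24&35&13&02
\end{array}
\]
We write a union of axes as a triple of subsets of $\V$. For instance $C_8=(\gen\alpha,\gen\beta,\emptyset)$ and $U_1=(\gen\alpha,\gen\beta,\gen\gamma)$, while $2C_4\cong(\emptyset,\emptyset,\V)$ and $Q_3\cong(\gen\alpha,\gen\alpha,\gen\alpha)$. The stabilizer of $\{\pm f_1,\pm f_2,\pm f_3\}$ in $W$ is $W_0=2^3\rtimes\Gamma$. Here $2^3$ changes the signs of the $f_t$, and $\Gamma$ permutes the $f_t$ as it permutes the parts.

\begin{lem}\label{lem:T}
If a graph has a decomposable signing, then it or its complement is equivalent under $W$ to exactly one graph $T$ of Table~\ref{tab:T}. The values $g(T)$ are as listed. In the positions above, the stabilizers of $\Pi$, $2C_4$, $C_8$, $Q_3$, $R_1$ and $U_1$ lie in $W_0$.
\end{lem}
\begin{proof}
Suppose that a half $P$ contains $e$ edges, of which $k_i$ are at $i\in P$. Then $b_P$ changes the degree of $i$ by $e-2k_i$. Also $b_PT=T$ exactly when both halves induce regular graphs; we call such a split \emph{regular}. It follows that if $T$ and $b_PT$ are both regular, then $b_PT=T$. So non-isomorphic regular graphs are inequivalent, and for them \eqref{eq:g} only asks for the regular splits. Their numbers, found by inspection, are in the table.

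No transposition fixes $U_1$, and its regular splits are the three that define the $f_t$. Its stabilizer permutes these reflections and so lies in $W_0$. Now $|W_0/{\pm1}|=4608$, and the six graphs in the statement have $1,3,72,12,72,48$ images under $W_0$. This gives $g(U_1)=96$. For the other five it shows that $W_0$ contains the whole stabilizer.

A vertex $i\in P$ is isolated in $b_PT$ exactly when $P\setminus\{i\}$ is a coclique of $T$ containing all neighbors of $i$. This never happens for $\ol{U_2}$, so $g(U_2)=20$. For $U_3$ it happens only for $P=\{p,q,q',z\}$ and $P=\{p,q,p',z\}$. These substitutions act on $U_3$ as the transpositions $(pz)$ and $(qz)$ do, so $g(U_3)=36$. The nine graphs with 12 edges are inequivalent: their values of $g$ differ, except for $R_2$ and $U_1$, and $R_2$ is fixed by more than three reflections.

A graph with a decomposable signing has $4k$ edges and all degrees of the same parity. The same holds for its complement, and the property is preserved by $W$. We count the labeled graphs with $m=4k$ edges and this parity property, as in the MacWilliams identity. They are the edge sets that meet evenly each of the 64 cuts of $K_8$ with even sides. The 63 non-empty cuts have 12 or 16 edges, so the number is
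\[
\frac1{64}\left(\binom{28}m+63\,[x^m]\,(1-x^2)^{12}(1+x)^4\right).
\]
For $m=4,8,12$ this equals $315$, $47817$, $472059$. The orbits in the table have sizes $36\cdot8!/g(T)$, which add up to $315$, to $945+22680+24192=47817$, and to
\[
63+3780+22680+15120+181440+120960+15120+72576+40320=472059 .
\]
So there are no further orbits.
\end{proof}

\subsubsection{The signings}

If $T$ is regular, a signing is null exactly when the negative edges form a regular spanning subgraph. Most such signings are decomposable.

\begin{lem}\label{lem:dec}
A null signing of a $k$-regular graph on eight vertices is decomposable if neither sign class is $C_3+C_5$, and also if $k\ge5$. Moreover $N(\ol{C_3+C_5})=9$.
\end{lem}
\begin{proof}
Every regular graph of order 8 other than $C_3+C_5$ is a union of disjoint perfect matchings. Indeed, Dirac's theorem on Hamiltonian cycles reduces this to valency at most 3, and the cubic graphs are $2K_4$ and the Hamiltonian graphs $Q_3,R_1,\dots,R_4$ \cite{RW}. This proves the first claim.

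Let $F=C_3+C_5$, and write $\ol F$ as the join of a coclique $\{a,b,c\}$ and a pentagon $01234$. A 2-factor of $\ol F$ is given by two pentagon edges and the pairs of neighbors of $a,b,c$. Up to $\Aut F$ there are seven, listed as $D$ below. Each is disjoint from the 2-factor $D'$ next to it.
\[
\begin{array}{c|c||c|c}
D\ni40,01&D'\ni12,34&D\ni12,34&D'\ni23,40\\ \hline
14,23,23&23,01,04&01,02,34&23,14,01\\
12,23,34&34,01,02&01,03,24&23,14,01\\
13,23,24&24,01,03&01,04,23&34,12,01\\
&&02,03,14&14,12,03
\end{array}
\]
Each $D'\cup F$ splits into four 4-cycles alternating between $D'$ and $F$. On the left, take $1243$ together with $\{b14c,a20b,a30c\}$, $\{b14a,a30c,b02c\}$ and $\{b14a,a20c,b03c\}$ respectively. Each $D'$ on the right is equivalent under $\Aut F$ to one on the left.

Now let $k\ge5$ and let $F$ be one sign class. Remove perfect matchings from the other class until it is cubic, hence of the form $\ol F\setminus D$. It is then the union of $D'$ and a perfect matching, so the signing is decomposable.

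Finally, the stabilizer of $\ol F$ is $\pm\Aut F$. The smaller sign class of a null signing of $\ol F$ is empty, a perfect matching (one orbit), or a 2-factor (seven orbits).
\end{proof}

\begin{lem}\label{lem:axes}
The values of $N$ in Table~\ref{tab:T} are correct for the nine graphs of Table~\ref{tab:axes}.
\end{lem}

\begin{table}[ht]
\centering
\begin{tabular}{|c|l||c|c|l|}
\hline
graph & equivalent form & core 000 & core 220 & other cores\\
\hline\hline
$Q_3$ & $(\gen\alpha,\gen\alpha,\gen\alpha)$ & 1 & 1 &\\
$R_1$ & $(\gen\alpha,\gen\beta,\emptyset)\cup\Pi$ & $1+1$ & &\\
$U_1$ & $(\gen\alpha,\gen\beta,\gen\gamma)$ & 1 & &\\
$\ol{Q_3}$ & $(\{\beta,\gamma\},\{\beta,\gamma\},\{\beta,\gamma\})\cup\Pi$ & $1+1$ & $1+1$ &\\
$\ol{R_1}$ & $(\gen\alpha,\gen\beta,\V)$ & 2 & 1 &\\
$\ol{U_1}$ & $(\gen\alpha,\gen\beta,\gen\gamma)\cup\Pi$ & $1+1$ & &\\
$\ol{2C_4}$ & $(\V,\V,\emptyset)\cup\Pi$ & $2+1$ & $1+1$ & 440: 1\\
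$\ol{C_8}$ & $(\gen\alpha,\gen\beta,\V)\cup\Pi$ & $3+4$ & $1+2$ & 222: $1+1$;\ \ 111: 2;\ \ 311: 1\\
$\ol{4K_2}$ & $(\V,\V,\V)$ & 3 & 2 & 222, 422, 440, 444: 1 each\\
\hline
\end{tabular}
\caption{Orbits of decomposable signings. An entry $a+b$ stands for $a$ orbits with $m=0$ and $b$ orbits with some $m_t=\pm2$.}\label{tab:axes}
\end{table}

\begin{proof}
The two signed edges over an axis of $O_t$ are either $\{q+f_t,q-f_t\}$ or $\{\epsilon f_t+q,\epsilon f_t-q\}$ with $\epsilon=\pm1$. We say that the axis is \emph{oriented} by $q$, or has \emph{charge} $\epsilon$. Let $m_t$ be the total charge in $O_t$. A signing is null exactly when the orientations form a core and the signed edges of $\Pi$ have sum $-2\sum m_tf_t$. If $\Pi$ is absent, this means $m=0$. If $\Pi$ is present, it has two signings for $m=0$, and one for each $m$ that is $(\pm1,\pm1,\pm1)$ or a permutation of $(\pm2,0,0)$.

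\emph{Decomposability.} The edges over a core of type 220 form two frames. Two oppositely charged axes of one part form a frame. The matching $\Pi$ is a frame if $m=0$, and if $m_t=\pm2$ it forms two frames with two equally charged axes of $O_t$. So all null signings with core 000 or 220 are decomposable. By Lemma~\ref{lem:dec}, so are all null signings in the last three rows. By Lemma~\ref{lem:cores}, the remaining cases are non-empty cores on $U_1$ or $\ol{U_1}$, and cores of type 222 on $\ol{R_1}$. We show that these are not decomposable.

A frame that meets an oriented axis projects onto a core of type 111 or 220. The graphs $U_1$ and $\ol{U_1}$ support no core of type 220, and their axes form two disjoint hexagons. So the two frames meeting an oriented axis would lie over the same triangle, and would use one edge of $\Pi$ with both signs. On $\ol{R_1}$, where $\Pi$ is absent, the four edges over $O_1$ would lie in two frames over the same core of type 220. This would orient two axes of $O_3$ differing by $\alpha$, whereas the two oriented axes differ by $\gamma$.

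\emph{Orbits.} By Lemma~\ref{lem:T} we may work in $W_0$. In each row, Lemma~\ref{lem:cores} shows that the core of a given type is unique up to the stabilizer. Changing the sign of $f_t$ reverses all charges in $O_t$ and exchanges the two signings of $\Pi$ with $m=0$. Modulo these changes, only the following data remain:
\begin{itemize}
\item[(a)] the part with $m_t=\pm2$, if there is one;
\item[(b)] in a part whose charges divide $2+2$, the \emph{direction} $\alpha$, $\beta$ or $\gamma$ by which equally charged axes differ;
\item[(c)] in a part whose charges divide $2+1$ or $3+1$, the axis with the minority charge;
\item[(d)] one sign, if $\Pi$ is present, $m=0$, and every part has charged axes.
\end{itemize}
Item (d) occurs only for the empty core on $\ol{Q_3}$, $\ol{U_1}$ and $\ol{C_8}$. On the first two, the sign is reversed by $\beta\leftrightarrow\gamma$ and by the translation $(\alpha,\beta,\gamma)$ respectively, as these reverse the charges in all three parts. Both graphs also have symmetries permuting the parts transitively. This settles the rows without a full part $\V$.

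For $\ol{R_1}$ and $\ol{C_8}$, the group on the axes is generated by the translations $(\alpha,0,\alpha)$ and $(0,\beta,\beta)$, and by exchanging $O_1,O_2$ together with $\alpha,\beta$. With empty core and $m=0$, the direction in $O_3$ is $\gamma$ or not. On $\ol{C_8}$ the sign (d) is invariant for direction $\gamma$, while for direction $\alpha$ it is reversed by $(\alpha,0,\alpha)$. This gives the entries 2 and 3. With empty core and $m\ne0$, either $m_1=\pm2$, with three directions in $O_3$, or $m_3=\pm2$, where all choices (c) are equivalent. A core of type 220 may be placed in $O_1\cup O_3$, and then $m=0$, $m_2=\pm2$ or $m_3=\pm2$. For type 222 we have $m=0$ or $m_3=\pm2$. For type 111, placed on $(0,0,0)$, the minority axis is $\gamma$ or not. For type 311 there is no choice.

For $\ol{2C_4}$ and $\ol{4K_2}$, all translations and all of $GL(\V)$ are available. With empty core and $m=0$, only the number of different directions matters. With empty core and $m\neq0$, all choices are equivalent. For type 220, there is only the choice (a) on $\ol{2C_4}$, and on $\ol{4K_2}$ the direction in $O_3$ is $\alpha$ or not. For type 440 on $\ol{4K_2}$ the three directions are equivalent. The other cases leave no choice.
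\end{proof}

\begin{lem}\label{lem:rest}
The remaining values of $N$ in Table~\ref{tab:T} are correct.
\end{lem}
\begin{proof}
\emph{The graphs $K_8$ and $K_{4,4}=\ol{2K_4}$.} The null signings give the switchings of $L(T)$ that are regular of the same valency, and these are cospectral with $L(T)$. By the theorems of Chang and Shrikhande (see \cite{BCN,BH}), exactly four graphs have the spectrum of $L(K_8)$, exactly two have that of $L(K_{4,4})$, and all arise by switching. The signings are decomposable by Lemma~\ref{lem:dec}. The cones have no twins, so orbits and isomorphism classes agree by Lemma~\ref{lem:tests}.

\emph{The cubic graphs $2K_4$, $R_2$, $R_3$, $R_4$.} Up to sign, a null signing is constant or is negative exactly on a perfect matching. It is equivalent to a constant signing exactly when this matching, or its complement, is the set of edges inside the halves of a regular split. For $2K_4$ and $R_2$ this holds for every perfect matching, so $N=1$. The six perfect matchings of $R_4$ form one orbit and have complement $C_8$, so $N=2$. The graph $R_3$ has five perfect matchings. The four chords come from its regular split. The two matchings in $C_8$ are equivalent and give a second orbit. The last two have complement $C_3+C_5$. Their signings are not decomposable, since signed degree 1 requires a positive perfect matching. So $N=2$.

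\emph{The graph $\ol{R_2}$.} The substitution $b_{0124}$ turns it into the complete graph on $\{0,1,2,5,6,7\}$ without the edge $07$, with pendant edges $03$ and $47$. Take the pendant edges positive. The negative edges then form a 2-factor on the six vertices: two triangles, or a 6-cycle with $0,7$ at distance 3 or 2. These orbits under the automorphism group have sizes 6, 12 and 24. That group has index 2 in the stabilizer, so orbits of different sizes do not merge. All three are decomposable. Use the matching $\{03,47,12,56\}$ with the 4-cycles $1526$, $0172$, $0576$ for the first two, and with $0152$, $7162$, $0576$ for the third. So $N=3$.

\emph{The graph $\ol{R_4}$.} Its edges are $pq$, $pt_i$, $qt_i$, and $m_im_j$, $t_im_j$ for $i\ne j$. Its stabilizer is $\pm\Aut R_4$. The constant signings give one orbit. The perfect matchings, with or without $pq$, give two. Now consider signed degree 0, with $pq$ positive. The edge $pq$ lies in no 4-cycle, so a decomposition uses perfect matchings of both signs. The positive 2-factor therefore has no triangle. Up to symmetry it contains $t_1pqt_2$ and $m_1t_3m_2$, and it is then the cycle $pt_1m_2t_3m_1m_3t_2q$. The negative edges also form an 8-cycle. So $N=4$.

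\emph{The graph $\ol{R_3}$.} After multiplying the vertex names by 3, it is the union of $C_8$ and the 4-cycles $0246$ and $1375$. Its stabilizer is generated by $-1$, the permutations $i\mapsto-i$ and $i\mapsto i+4$, and $b_{0246}$. Let $y_i$ be the sign of the edge $\{i,i+1\}$. Two opposite vertices of a 4-cycle together meet each of its edges once. Comparing signed degrees in this way on both 4-cycles gives
\[
y_7+y_0=y_2+y_5,\qquad y_3+y_4=y_1+y_6 .
\]
The 36 solutions form ten orbits. Two of them, \s{++++----} and \s{++--++--}, do not extend to null signings, since they force both signs on an edge of $1375$. The other eight extend as follows.
\[
\begin{array}{c|l||c|l}
y_0\dots y_7&\text{other negative edges}&y_0\dots y_7&\text{other negative edges}\\ \hline
\s{++++++++}&\text{none, or }02,46,13,57&\s{+-+--+-+}&02,06,15,37\\
\s{-+-+-+-+}&\text{none, or }02,46,13,57&\s{+++-+---}&02,24,13,15\\
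\s{++++-+-+}&02,13&\s{++-+-+--}&02,46,13,15\\
\s{+++-++-+}&02,15&\s{+--+-++-}&46,06,13,57
\end{array}
\]
To see that this is complete, note that $y$ determines the difference of the signs of any two opposite edges of the 4-cycles, and that the two 4-cycles have equal sign sums. This fixes the extension up to $b_{0246}$, unless $y$ is constant or alternating. In those cases the two 4-cycles are both constant or both alternating, and each option is one orbit.

Of these ten signings only the last on the right has a sign class $C_3+C_5$. It has signed degree 0 and no negative perfect matching, so a decomposition would consist of 4-cycles. The edges $12$ and $23$ force the cycles $1245$ and $2370$, and then none is left for $13$. So $N=9$.

\emph{The graphs $U_2$ and $U_3$.} A pendant edge of $U_2$, and the edge $pq$ of $U_3$, lie in no perfect matching and no 4-cycle. So $N=0$.

\emph{The graph $\ol{U_2}$.} Write it as an isolated vertex and an edge $ab$ joined to a pentagon $12345$. The stabilizer is $\pm\Aut U_2$ and the signed degree is 0. Take $ab$ positive. Then $a$ and $b$ each have two more positive edges, and the pentagon has two negative edges. If these are adjacent, the signing is unique up to symmetry. Otherwise their four ends form a path, and must be divided into two positive neighbors of $a$ and two of $b$. This gives three orbits. All four orbits arise from alternating signings of the cycles $ab12$, $a154$, $b234$, $a3b5$. So $N=4$.

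\emph{The graph $\ol{U_3}$.} Here $z$ is joined to the path $pp'q'q$, and each $a_i$ to $p,q,z$. All degrees are odd and every perfect matching contains $p'q'$. So a decomposition uses exactly one matching, which we take to be $\{p'q',a_1p,a_2q,a_3z\}$ and positive. The other frames are forced to be $zp'pa_2$, $zq'qa_1$ and $zpa_3q$. Up to $-1$ and permutations of the $a_i$, the decomposable signings thus correspond to the triples $(\xi_1,\xi_2,\xi_3)$ of signs of $zp'$, $qq'$, $zp$. The remaining generators of the stabilizer are $(pq)(p'q')$, and $b_{\{p,q,q',z\}}$ followed by $(pz)$. They map $\xi$ to $-(\xi_2,\xi_1,\xi_3)$ and $-(\xi_1,\xi_3,\xi_2)$. The orbits are the constant and the non-constant triples, so $N=2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
By Lemmas~\ref{lem:T}--\ref{lem:rest} there are 87 orbits of configurations $S$ not containing $u$. Suppose that $S$ has twins. After applying an element of $W$, they are the positive edges $01$ and $23$. Every other edge meets $\{0,1\}$ and $\{2,3\}$ equally often, so $T=2K_4$. This is a single orbit, for which $S=L(2K_4)$ is disconnected and the cone $S\cup\{u\}$ has twins. The other 86 cones are exceptional and pairwise non-isomorphic by Lemma~\ref{lem:tests}. A cone with only three classes lies over $2C_4$ or $C_8$, and only the latter is free of twins. This gives 87 exceptional cones.

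In each $S$, every vertex has two neighbors in each other class. If $S$ is disconnected, each component therefore meets each class in two vertices, and these are twins. So the 86 graphs $S$ without twins are connected, and they are pairwise non-isomorphic because their cones are. By Lemma~\ref{lem:tests}(2), the non-exceptional ones are the line graphs of connected regular graphs of order 8 and valency at least 3. There are $5+6+3+1+1=16$ such graphs, and their constant signings lie in 16 different orbits. This leaves 70 regular exceptional graphs.

A maximal configuration contains the frame $\{u\}$. A cone is maximal exactly when the complement of its underlying graph contains no perfect matching and no 4-cycle. Among the graphs of Table~\ref{tab:T} and their complements, only $8K_1$ and $C_3+C_5$ contain neither. So there are $4+9=13$ maximal graphs.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
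Theorem~\ref{thm:>-2} settles the case $\ymin>-2$, and Theorem~\ref{thm:gl} the generalized line graphs with $\ymin=-2$. By Theorem~\ref{thm:four}, the remaining graphs are those of Theorems~\ref{thm:12}, \ref{thm:4}, \ref{thm:6} and~\ref{thm:2}. There are $3+23+62+157=245$ of them, and $3+2+11+13=29$ are maximal. Adding frames to any of the 245 for as long as possible exhibits it as a chromatic component of a maximal one.
\end{proof}

\end{document}
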